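# Upper tails for the energy of a charged polymer: the explicit rate, one-site condensation, and the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asselah proved that in dimension $d\ge3$ the annealed probability that a charged polymer of length $n$ has energy at least $\xi$ is $\exp(-(\mathcal Q_2+o(1))\sqrt\xi)$, for $n^{2/3+\varepsilon}\le\xi\le n^{2-\varepsilon}$. He identified $\mathcal Q_2$ only under a convexity hypothesis that excludes all bounded charges. We compute the constant for every centred charge law with an exponential moment, on the whole range $n^{2/3}\ll\xi\ll n^2$, and show that a single site carries the excess energy. We also find the rate function in the window $\xi\asymp n^{2/3}$, where dimension three has an additional regime. The method extends to dimensions one and two and to the scale $n^2$.

## 1. Introduction

Let $S$ be the random walk on $\mathbb Z^d$, started at $0$, that stays put with probability $p\in[0,1)$ and otherwise jumps to a uniformly chosen neighbour. Let $\eta,\eta_0,\eta_1,\dots$ be i.i.d. charges, independent of $S$. Our standing assumption is
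$$\mathbb E\eta=0,\qquad \mathbb E\eta^2=1,\qquad M(t):=\mathbb Ee^{t\eta}<\infty\ \text{ for $t$ near }0 .$$
The local times and local charges are $l(z)=\sum_{i<n}1\{S_i=z\}$ and $q(z)=\sum_{i<n}\eta_i1\{S_i=z\}$. We write $\|\cdot\|$ for the $\ell^2(\mathbb Z^d)$ norm and $\|\cdot\|_A$ for the $\ell^2(A)$ norm. The energy has two standard versions,
$$H_n=\sum_{0\le i\ne j<n}\eta_i\eta_j1\{S_i=S_j\},\qquad X_n=\|q\|^2-n .$$
The letter $W$ denotes either one. Put $\beta=0$ for $H_n$ and $\beta=\operatorname{Var}(\eta^2)$ for $X_n$. The level $\xi$ depends on $n$, and $x_n\ll y_n$ means $x_n/y_n\to0$.

Let $p_k(z)=\mathbb P(S_k=z)$ and $U(t)=\max\{M(t),M(-t)\}-1$. For $d\ge3$ define
$$g=\sum_{k\ge1}p_k(0),\qquad \sigma^2=4g+\beta,\qquad \theta=\sup\{t\ge0:\ U(t)\le 1/g\}\in(0,\infty).$$
The probability of returning to the origin is $g/(1+g)$.

### Previous results

Asselah [1] treats $d\ge3$, $p=1/(2d+1)$, symmetric unimodal charges, and $n^{2/3+\varepsilon}\le \xi\le n^{2-\varepsilon}$. He proves the following.

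* If $\mathbb Ee^{c|\eta|^\alpha}<\infty$ for some $c>0$ and $\alpha>1$, then $\xi^{-1/2}\log\mathbb P(W\ge\xi)\to-\mathcal Q_2$. The constant comes from subadditivity and is described there as "beyond the reach of this method".
* If $x\mapsto\log M(\sqrt x)$ is convex, the constant solves $M(\mathcal Q_2)=1+1/g$. This hypothesis fails for every bounded law, including $\pm1$ charges.
* For $\alpha=1$, and for $\xi\asymp n^2$, there are upper and lower bounds with different constants.

Chen [7, Theorem 1.2] proves Gaussian moderate deviations for symmetric sub-Gaussian charges when $d\ge3$ and $\sqrt n\ll\xi\ll n^{5/8}(\log n)^{-1/8}$. (In [1] this result is quoted up to $n^{2/3-\varepsilon}$.) His results for $d=1$ and $d=2$ cover $\xi\ll n^{6/7}$ and $\xi\ll\sqrt n\log n$, respectively. The later papers [2, 5, 6, 10] concern lower tails and Gibbs measures. I know of no later improvement of the upper-tail theorem of [1].

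### New results

**Theorem 1.** Let $d\ge3$ and $n^{2/3}\ll\xi\ll n^2$. Then
$$\lim_{n\to\infty}\xi^{-1/2}\log\mathbb P(W\ge\xi)=-\theta .$$
Moreover, let $q^{(1)}\ge q^{(2)}$ be the two largest of the numbers $|q(z)|$. Conditionally on $W\ge\xi$, we have $q^{(1)}/\sqrt\xi\to1$ and $q^{(2)}/\sqrt\xi\to0$ in probability.

Thus $\mathcal Q_2=\theta$ always. Convexity, symmetry, unimodality and $\alpha>1$ are all unnecessary. For $\pm1$ charges, $\theta=\operatorname{arccosh}(1+1/g)$.

To describe the critical window, set $D=(1-p)/6$ and
$$\kappa=\inf\{D\|\nabla\psi\|_2^2:\ \psi\in H^1(\mathbb R^3),\ \|\psi\|_2=\|\psi\|_4=1\}.$$
This is positive by the Gagliardo–Nirenberg inequality. Define
$$I_{\rm pile}(x)=\min_{0\le y\le x}\Big\{\theta\sqrt y+\frac{(x-y)^2}{2\sigma^2}\Big\},\qquad 
I_{\rm fold}(x)=\min_{u\ge0}\Big\{\kappa u^{2/3}+\frac{x^2}{2(\sigma^2+2u)}\Big\}.$$

**Theorem 2.** Let $d\ge3$.

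(a) If $\sqrt n\ll\xi\ll n^{2/3}$, then $\log\mathbb P(W\ge\xi)\sim-\xi^2/(2\sigma^2n)$.

(b) If $\xi\sim xn^{2/3}$ with $x>0$, then
$$\lim_{n\to\infty} n^{-1/3}\log\mathbb P(W\ge\xi)=\begin{cases}-I_{\rm pile}(x),&d\ge4,\\ -\min\{I_{\rm pile}(x),I_{\rm fold}(x)\},&d=3.\end{cases}$$

Theorems 1 and 2 give the logarithmic asymptotics for every sequence $\sqrt n\ll\xi\ll n^2$. Since $I_{\rm pile}(x)<\theta\sqrt x$, the condition $\xi\gg n^{2/3}$ in Theorem 1 is sharp.

The term $I_{\rm fold}$ is the cost of folding the whole walk into a region of diameter of order $n^{1/3}$, which raises the variance of the energy. It can be the smaller term. For simple random walk on $\mathbb Z^3$ with $\pm1$ charges, $I_{\rm fold}<I_{\rm pile}$ on $[3.38,3.51]$ (see Section 8).

For $\lambda\ge0$, with $\lambda>0$ if $d\le2$, let $G_\lambda=\sum_{k\ge0}e^{-\lambda k}p_k$ and $g_\lambda=G_\lambda(0)-1$.

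**Theorem 3.** (a) If $n\log n\ll\xi\ll n^2$, then
$$-\log\mathbb P(W\ge\xi)\sim\begin{cases}\frac34\big(2(1-p)\,\xi^2/n\big)^{1/3},&d=1,\\[2pt] \big(2\pi(1-p)\,\xi/\log(n/\sqrt\xi)\big)^{1/2},&d=2.\end{cases}$$

(b) Let $d\ge1$, let $p\ge1/(2d+1)$, and let $\eta$ be symmetric. Put $\mathcal F(t)=\inf\{\lambda>0:U(t)g_\lambda<1\}$, with $\inf\emptyset=\infty$. For $0<s<\operatorname{ess\,sup}\eta$,
$$\lim_{n\to\infty} n^{-1}\log\mathbb P(W\ge s^2n^2)=-\sup_{t\ge0}\{ts-\mathcal F(t)\}.$$

Part (b) covers the walk and the charges of [1]. For $d\le2$ we do not treat the levels between Chen's range and $n\log n$.

### Method and conventions

The key observation is that $(M(t)-1)/t^2$ is convex for every centred law. Combined with an expansion in powers of $M-1$, it shows that a tilt of the charges with given $\ell^2$ norm is most effective on one site. The second new ingredient is Lemma 8, which shows that the costs of piling and folding add.

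Several tools are borrowed. Conditioning on the path is from [7], and counting heavily visited sites is from [1, 4]. The kernel $G_0-\delta_0$ plays a similar role in [9]. The dyadic decomposition of self-intersections is due to Varadhan, Westwater and Le Gall (see [8]). The function $I_{\rm pile}$ has the form found by Nagaev [12] for i.i.d. sums with stretched exponential tails. The scale $n^{1/3}$ and the constant $\kappa$ are familiar from self-intersection local times [3, 8, 11].

Throughout, $a=n^{1/3}$, and $c,C$ are positive constants that may change from line to line. A sequence of events is *negligible at speed $b$* if $b^{-1}\log\mathbb P(\cdot)\to-\infty$.

## 2. The one-site inequality

Let $g^*_\lambda=\max_z(G_\lambda-\delta_0)(z)$.

**Lemma 1.** We always have $g_\lambda^*\le1+g_\lambda$. If $\lambda=0$ or $p\ge1/(2d+1)$, then $g^*_\lambda=g_\lambda$.

*Proof.* Let $\mathbf e$ be a neighbour of $0$. A walk from $z\ne0$ visits a neighbour of $0$ before it visits $0$, so $G_\lambda(z)\le G_\lambda(\mathbf e)\le G_\lambda(0)$. With $p'=(1-p)/(2d)$, conditioning on the first step gives
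$$g_\lambda=e^{-\lambda}\big(pG_\lambda(0)+(1-p)G_\lambda(\mathbf e)\big),\qquad G_\lambda(\mathbf e)\le e^{-\lambda}\big(p'G_\lambda(0)+(1-p')G_\lambda(\mathbf e)\big).$$
Hence $G_\lambda(\mathbf e)\le g_\lambda$ if $\lambda=0$ or $p\ge p'$. ∎

For a finitely supported $f:\mathbb Z^d\to\mathbb R$, put $U_f(z)=M(f(z))-1\ge0$.

**Lemma 2.** The function $U(t)/t^2$ is strictly increasing on the interval of $t>0$ where it is finite. For $f\neq 0$,
$$\|U_f\|_1\le\|f\|^2\,\frac{U(\|f\|_\infty)}{\|f\|_\infty^2}\le U(\|f\|).\tag{2.1}$$
If $g_\lambda^*\|U_f\|_1<1$, then
$$\mathbb Ee^{\langle f,q\rangle}\le e^{\lambda n}\,\frac{1+\|U_f\|_1}{1-g_\lambda^*\|U_f\|_1}.\tag{2.2}$$

*Proof.* Since $\mathbb E\eta=0$, Taylor's formula gives
$$\frac{M(t)-1}{t^2}=\int_0^1(1-s)\,\mathbb E[\eta^2e^{st\eta}]\,ds,$$
which is strictly convex in $t$. So $U(t)/t^2$ is even and strictly convex, and therefore strictly increasing for $t>0$. This implies (2.1).

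Integrating out the charges and expanding the product,
$$\mathbb Ee^{\langle f,q\rangle}=\mathbb E\prod_{i<n}(1+U_f(S_i))=(1+U_f(0))\sum_{k\ge0}\ \sum_{0<i_1<\dots<i_k<n}\mathbb E\prod_{j=1}^kU_f(S_{i_j}).$$
Insert the factor $e^{\lambda(n-i_k)}\ge1$ and drop the constraint $i_k<n$. With $z_0=0$, the $k$-th term is at most
$$e^{\lambda n}\sum_{z_1,\dots,z_k}\prod_{j=1}^k(G_\lambda-\delta_0)(z_j-z_{j-1})\,U_f(z_j)\le e^{\lambda n}\big(g^*_\lambda\|U_f\|_1\big)^k .$$
Summing over $k$ gives (2.2). ∎

Let $A$ be finite and $0<\delta<1$. Every subset of the unit sphere of $\mathbb R^A$ contains a $\delta$-net of itself with at most $(3/\delta)^{|A|}$ points. If a net point $f$ is within $\delta$ of $q1_A/\|q\|_A$, then $\langle f,q\rangle\ge(1-\delta)\|q\|_A$. So whenever $U(t)g_\lambda^*<1$,
$$\mathbb P(\|q\|_A\ge y)\le(3/\delta)^{|A|}\,\frac{1+U(t)}{1-U(t)g_\lambda^*}\,e^{\lambda n-(1-\delta)ty}.\tag{2.3}$$

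Let $R_m=\max_{|A|\le m}\|q\|_A$. A union bound over $A\subset[-n,n]^d$ costs a factor $(2n+1)^{dm}$. For $d\ge3$, take $\lambda=0$ and let $t\uparrow\theta$ and $\delta\downarrow0$. By Lemma 1,
$$\log\mathbb P(R_m\ge y)\le-(\theta-o(1))\,y\qquad\text{if } y\gg m\log n.\tag{2.4}$$

## 3. Estimates for the walk

We use Khasminskii's lemma. If $F\ge0$ and $\sup_x\mathbb E_x\sum_{i<T}F(S_i)\le\Lambda$, then the $k$-th moment of the sum is at most $k!\Lambda^k$. Hence $\mathbb E_x\exp\big(\sum_{i<T}F(S_i)/(2\Lambda)\big)\le2$.

Recall that $\max_zp_k(z)\le Ck^{-d/2}$. For $d\ge3$, the expected time spent in a set of $m$ sites is therefore at most $\sum_k\min(1,Cmk^{-3/2})\le Cm^{2/3}$. Thus
$$\mathbb P\big(l(z)>L\text{ for at least $m$ sites}\big)\le2(2n+1)^{dm}e^{-cLm^{1/3}}.\tag{3.1}$$

We also need a standard truncation bound. Let $0<\gamma<1$, and let $\Xi_1,\dots,\Xi_k\ge0$ be independent with $\mathbb E\exp(\Xi_i^\gamma)\le2$. Then for $s\ge1$,
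$$\mathbb P\Big(\sum_i\Xi_i\ge C_\gamma k+2s^{1/\gamma}\Big)\le(2k+1)e^{-s}.\tag{3.2}$$
To see this, put $y=s^{1/\gamma}$ and $t=s/(2y)$. Then $\mathbb P(\max_i\Xi_i>y)\le2ke^{-s}$. Also $t(\Xi_i\wedge y)\le\Xi_i^\gamma/2$, so
$$\mathbb Ee^{t(\Xi_i\wedge y)}\le1+t\,\mathbb E[\Xi_ie^{\Xi_i^\gamma/2}]\le e^{C_\gamma t}.$$
Markov's inequality now gives (3.2).

Let $J=\|l\|^2-n$, the number of ordered pairs $i\ne j$ in $[0,n)$ with $S_i=S_j$. For $T$ a power of two, let $J_T$ count only the pairs with $\lfloor i/T\rfloor=\lfloor j/T\rfloor$. Thus $J_T=J$ when $T\ge n$.

**Lemma 3.** Let $d\ge3$ and $\alpha=1/2$, or $d\ge4$ and $\alpha=1/4$. There is a constant $C$ with the following property. For every $\delta>0$ there are $T_0$ and $c_\delta>0$ such that, for large $n$, all $T_0\le T<2n$ and all $s\ge1$,
$$\mathbb P\big(|J_T-2gn|\ge\delta n+CT^\alpha s^{2-\alpha}\big)\le n^2e^{-s}+2e^{-c_\delta n}.$$

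*Proof.* Let $I_N=\#\{0\le i,j\le N:S_i=S_j'\}$, where $S'$ is an independent copy of $S$. Then $\mathbb EI_N^k$ is the squared $\ell^2$ norm of the function
$$(z_1,\dots,z_k)\mapsto\mathbb E\prod_{j=1}^k\sum_{i\le N}1\{S_i=z_j\}.$$
By ordering the visiting times, this function is at most $e^{\lambda N}$ times the sum, over the $k!$ orderings of the points, of $\prod_jG_\lambda(z_j-z_{j-1})$. Hence $\mathbb EI_N^k\le e^{2\lambda N}(k!)^2\|G_\lambda\|^{2k}$. For $0<\lambda\le1$,
$$\|G_\lambda\|^2=\sum_j(j+1)e^{-\lambda j}p_j(0)\le C\lambda^{-\alpha}.$$
Take $\lambda=k/N$ if $k\le N$, and use $I_N\le4N^2$ if $k>N$. This gives $(\mathbb EI_N^k)^{1/k}\le CN^\alpha k^{2-\alpha}$ for all $k$. So $I_N/(C'N^\alpha)$ satisfies the hypothesis of (3.2) with $\gamma=1/(2-\alpha)$.

For dyadic $N<n$, the difference $J_{2N}-J_N$ is a sum of at most $n/N$ independent terms, one for each block of length $2N$. Viewing the walk from the midpoint of a block shows that each term is stochastically dominated by $2I_N$. By (3.2), outside an event of probability $(2n+1)e^{-s}$,
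$$J_{2N}-J_N\le CN^\alpha(n/N+s^{2-\alpha}).$$
Sum over $N$. Outside an event of probability $n^2e^{-s}$,
$$0\le J_T-J_{T_0}\le CnT_0^{-1/2}+CT^\alpha s^{2-\alpha}.$$

Finally, $J_{T_0}$ is a sum of bounded independent variables, and $\mathbb EJ_{T_0}/n\to2\sum_{1\le k<T_0}(1-k/T_0)p_k(0)$. This limit tends to $2g$ as $T_0\to\infty$. Choose $T_0$ large and apply Hoeffding's inequality. ∎

We record three consequences, valid for each fixed $\delta>0$.

* **(J1)** For large $n$, $\mathbb P(|J-2gn|\ge\delta n)\le\exp(-c\delta^{2/3}a)$, with $c$ independent of $\delta$. Take $s$ a small multiple of $\delta^{2/3}a$.
* **(J2)** If $d\ge4$, the event in (J1) is negligible at speed $a$. If $d=3$ and $T\asymp a^2$, so is $\{|J_T-2gn|\ge\delta n\}$. Take $s=n^{2/5}$.
* **(J3)** If $a\ll b\ll n$, then $\{\|l\|^2\ge\delta b^3\}$ is negligible at speed $b$. Take $s$ an arbitrarily large multiple of $b$.

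## 4. Light sites

Write $W=\sum_zY(z)$, where $Y(z)=q(z)^2-\sum_{i<n}\eta_i^21\{S_i=z\}$ for $H_n$, and $Y(z)=q(z)^2-l(z)$ for $X_n$. Given $S$, the pairs $(q(z),Y(z))$ are independent. Each $Y(z)$ is centred with variance $v(l(z))$, where
$$v(k)=2k(k-1)+\beta k,\qquad\text{so that}\qquad\sum_zv(l(z))=2J+\beta n.$$
If $l(z)=k\ge1$, Bernstein's inequality gives $\mathbb P(|q(z)|\ge x\mid S)\le2e^{-c\min(x^2/k,\,x)}$. Hence, conditionally on $S$,
$$\mathbb Ee^{c\min(q(z)^2/k,\,|q(z)|)}\le C,\qquad\mathbb Eq(z)^{12}\le Ck^6,\qquad\mathbb E|Y(z)|^3\le Ck\,v(k).\tag{4.1}$$

Given a threshold $L$, call $z$ *heavy* if $l(z)>L$ or $|q(z)|>L$, and *light* otherwise. Put $\hat Y(z)=Y(z)1\{z\text{ light}\}$. If $A$ is the set of heavy sites, then
$$W\le\|q\|_A^2+\sum_{z\notin A}\hat Y(z).\tag{4.2}$$

**Lemma 4.** Suppose $L\ge n^{1/4}$, $t>0$ and $tL\to0$. Uniformly over paths and deterministic sets $A$,
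$$\log\mathbb E\Big[e^{t\sum_{z\notin A}\hat Y(z)}\,\Big|\,S\Big]\le\frac{t^2}2\sum_{z:\,l(z)\le L}\Big(v(l(z))+o(1)\,l(z)^2\Big)+o(1).$$

*Proof.* Condition on $S$ and consider a site with $1\le k=l(z)\le L$. By Cauchy–Schwarz and Bernstein's inequality, $|\mathbb E\hat Y|\le Cke^{-cL}$. Also $\mathbb E\hat Y^2\le v(k)$, and
$$\hat Y^+\le q^21\{|q|\le L\}\le L\min(q^2/k,|q|).$$
By Cauchy–Schwarz and (4.1), $\mathbb E[(\hat Y^+)^3e^{t\hat Y^+}]\le Ck^3\le CLk^2$. Now use $e^y\le1+y+y^2/2+(y^+)^3e^{y^+}$ and multiply over sites. ∎

**Lemma 5.** Fix $B,s>0$, and let $y\gg\sqrt n$ and $1\le L\ll n/y$. Consider a path with $\|l\|^2\le Bn$ and a set $A$ with $\sum_{z\in A,\,l(z)\le L}v(l(z))\ge sn$. Uniformly over such paths and sets,
$$\log\mathbb P\Big(\sum_{z\in A}Y(z)\ge y\,\Big|\,S\Big)\ge-(1+o(1))\frac{y^2}{2sn}.$$

*Proof.* Fix $K,\delta>0$ and let $k=\lceil y^2/(snK^2)\rceil$. Then $k\to\infty$ and $sn/k\gg L^2$. From the sites of $A$ with $l(z)\le L$, greedily form $k$ disjoint groups, each with total variance in $[sn/k-CL^2,\,sn/k]$.

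By (4.1) and the Berry–Esseen theorem, each group has energy at least $(1+\delta)y/k$ with probability tending uniformly to $\mathbb P(\mathcal N\ge(1+\delta)K)$, where $\mathcal N$ is standard normal. The other sites of $A$ have total variance $O(n)=o(y^2)$. So their energy is at least $-\delta y$ with probability at least $1/2$.

Multiply these probabilities. Then let $n\to\infty$, $K\to\infty$ and $\delta\to0$, in this order. ∎

## 5. Building a pile

Let $\tau$ be the first return time to $0$. Put
$$\varphi_K(\lambda)=\mathbb E[e^{-\lambda\tau};\tau\le K],\qquad M_K(t)=\mathbb E[e^{t\eta};|\eta|\le K].$$
Suppose $M_K(t)\varphi_K(\lambda)=1$. Then $e^{t\eta-\lambda\tau}1\{|\eta|\le K,\tau\le K\}$ is a probability density. Let $\mu$ and $\nu$ be the means of $\eta$ and $\tau$ under it.

To each excursion from $0$ attach the pair consisting of the charge at its starting time and its length. Let $N$ be the time of the $k$-th return. Let $\mathcal P_k$ be the event that:

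* the first $k$ pairs have entries bounded by $K$, and their sums are within $k^{2/3}$ of $k\mu$ and $k\nu$ respectively;
* $|\eta_N|\le K$, and the walk avoids $0$ during $(N,N+n]$.

This event involves only the path and the charges at the origin. A change of measure and Chebyshev's inequality give, as $k\to\infty$,
$$\mathbb P(\mathcal P_k)=e^{-k(t\mu-\lambda\nu)+o(k)}\,\mathbb P(\tau>n).\tag{5.1}$$
On $\mathcal P_k\cap\{N<n\}$ we have $Y(0)=(k\mu)^2+o(k^2)$.

**Lemma 6.** Let $d\ge3$, $\delta>0$ and $1\ll y\ll n^2$. There is an event of probability at least $e^{-(\theta+\delta+o(1))\sqrt y}$, determined by the path and the charges at the origin, on which
$$Y(0)\ge y,\qquad\|l\|^2\le C(n+y),\qquad\sum_{z\ne0,\ l(z)\le\log^2n}v(l(z))\ge(\sigma^2-\delta)n-C\sqrt y\log^4n .$$

*Proof.* Let $\theta'=\theta+\delta$. Replacing $\eta$ by $-\eta$ if necessary, we have $M(\theta')>1+1/g=1/\mathbb P(\tau<\infty)$. So for large $K$,
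$$M_K(0)\varphi_K(0)<1<M_K(\theta')\varphi_K(0).$$
The construction therefore applies with $\lambda=0$ and some $t\in(0,\theta')$, and $\mu>0$ by convexity of $M_K$. Take $k=\lceil\theta'\sqrt y/(t\mu)\rceil$. By (5.1), $\mathcal P_k$ has the required probability. On it, $N\le Kk\ll n$ and $Y(0)\ge y$ for large $n$.

Given $\mathcal P_k$, the walk after time $N$ is a fresh walk conditioned on an event of probability at least $1/(1+g)$. Let $l'$ and $l''$ be its local times over $n$ and $n-Kk$ steps. By (J1) and (3.1), with conditional probability tending to one,
$$\|l'\|^2\le Cn,\qquad\max l'\le\log^2n,\qquad\sum_zv(l''(z))\ge(\sigma^2-\delta)n.$$
We have $\|l\|\le Kk+\|l'\|$. Also $l''\le l\le l'$ outside the at most $Kk$ sites visited before time $N$. The two remaining claims follow. ∎

## 6. Proof of Theorem 1

**Lower bound.** Apply Lemma 6 with $y=(1+\delta)\xi$. On the resulting event, $\sum_{z\ne0}Y(z)$ is conditionally centred with variance $O(n+\xi)=o(\xi^2)$. So it exceeds $-\delta\xi$ with probability tending to one. Let $\delta\to0$.

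**Upper bound.** We work at speed $b$, with
$$b=\sqrt\xi,\qquad L=b/\log n,\qquad m=\lceil\log^4n\rceil.$$
The event that $m$ sites have $l(z)>L$ is negligible by (3.1). The event that $m$ sites have $|q(z)|>L$ forces $R_m\ge b\log n$, so it is negligible by (2.4). Hence
$$\text{outside a negligible event there are at most }2m\text{ heavy sites.}\tag{6.1}$$
This used only $b\ge ca$.

Fix $K$ large. On $\{\|l\|^2\le b^3/K^2\}$, Lemma 4 with $t=K/b$ and $A=\emptyset$ gives
$$\mathbb P\Big(\sum_z\hat Y(z)\ge\delta\xi\,\Big|\,S\Big)\le e^{-K\delta b+Cb},$$
with $C$ independent of $K$. By (J3), the event $\{\sum_z\hat Y(z)\ge\delta\xi\}$ is therefore negligible. By (4.2) and (6.1),
$$\{W\ge\xi,\ R_{2m}<(1-\delta)b\}\ \text{ is negligible.}\tag{6.2}$$
The upper bound now follows from (2.4).

**Condensation.** Fix $0<\varepsilon<1/3$ and put $s=(1-\varepsilon)\theta$. Fatou's lemma gives $U(\theta)\le1/g$. By the strict monotonicity in Lemma 2, there is $t>\theta$ with
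$$(1-2\varepsilon)t\le s\qquad\text{and}\qquad t^2U(s)/s^2<1/g.$$
By (2.1) and (2.2), $\mathbb Ee^{t\langle f,q\rangle}\le C$ for all finitely supported unit vectors $f$ with $\|f\|_\infty\le1-2\varepsilon$.

Let $\delta\le\varepsilon$. If $\|q\|_A\ge(1-\delta)b$ and $q^{(1)}\le(1-3\varepsilon)b$, then $q1_A/\|q\|_A$ is such a vector. Taking the net inside this class of vectors gives
$$\mathbb P\big(R_{2m}\ge(1-\delta)b,\ q^{(1)}\le(1-3\varepsilon)b\big)\le e^{-((1-\delta)^2t-o(1))b}.$$
For small $\delta$ this is $o(\mathbb P(W\ge\xi))$. So is $\mathbb P(R_2\ge(1+\varepsilon)b)$, by (2.4). In view of (6.2), with conditional probability tending to one,
$$q^{(1)}>(1-3\varepsilon)b\qquad\text{and}\qquad(q^{(1)})^2+(q^{(2)})^2<(1+\varepsilon)^2b^2.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

**Remark.** For $H_n$, the lower bound used only two moments of $\eta$. If $U(t)=\infty$ for all $t>0$, it applies with $\theta=0$ and gives $\log\mathbb P(H_n\ge\xi)=o(\sqrt\xi)$. So the exponential moment is necessary for a positive rate.

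## 7. Folding in dimension three

In this section $d=3$. For $\varepsilon>0$, let $\rho$ be the uniform probability on $\{z\in\mathbb Z^3:|z|_\infty\le\varepsilon a\}$, and put
$$Z=\|\rho*l\|/\sqrt n .$$
Since $\|\rho\|^2=\|\rho\|_\infty\le\varepsilon^{-3}/n$, we have $Z\le\varepsilon^{-3/2}$.

Let $\mathsf P$ be the transition operator of the walk, and let $\mathcal E(\psi)=\langle\psi,\psi-\mathsf P\psi\rangle$. The Fourier symbol of $\mathcal E$ on $[-\pi,\pi]^3$ is at least $c|\zeta|^2$, and it equals $D|\zeta|^2+O(|\zeta|^4)$.

By scaling, $D\|\nabla\psi\|_2^2\ge\kappa\|\psi\|_4^{8/3}$ for $\psi\in H^1(\mathbb R^3)$ with $\|\psi\|_2\le1$. Scaling also gives, for $\lambda>0$,
$$\Psi(\lambda):=\max_{w\ge0}\,(\lambda w-\kappa w^{4/3})=\sup_{\|\psi\|_2=1}\big(\lambda\|\psi\|_4^2-D\|\nabla\psi\|_2^2\big).\tag{7.1}$$

We first show that $Z^2$ accounts for all the excess self-intersections.

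**Lemma 7.** For every $\delta>0$,
$$\lim_{\varepsilon\to0}\limsup_{n\to\infty}a^{-1}\log\mathbb P\big(|J/n-2g-Z^2|>\delta\big)=-\infty.$$

*Proof.* By (J1), it suffices to work on $\{\|l\|^2\le Bn\}$ for an arbitrary fixed $B$. Let $T$ be the power of two in $[\gamma a^2,2\gamma a^2)$, where $\gamma\le1$ is chosen below. Let $l_j$ be the local time of the $j$-th block of length $T$, and put $l_{<j}=\sum_{i<j}l_i$ and $h=\delta_0-\rho*\rho$. Then
$$J-nZ^2=J_T-\sum_j\|\rho*l_j\|^2+2\sum_j\langle h*l_{<j},l_j\rangle.$$
The first term is controlled by (J2). The first sum is at most $nT\|\rho\|^2=o(n)$. It remains to bound the last sum.

Let $\Gamma_k=\sum_{i<k}p_i$, with $k\le T$. Then $\|\Gamma_k\|^2=\sum_{i,j<k}p_{i+j}(0)\le C\sqrt T$. Moreover $|\widehat{\Gamma_k}(\zeta)|\le C|\zeta|^{-2}$ and $|\widehat h(\zeta)|\le C\min\{1,(\varepsilon a|\zeta|)^2\}$. By Plancherel, $\|\Gamma_k*h\|^2\le C\varepsilon a$.

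Let $F=h*f$ with $\|f\|^2\le Bn$, and put $\Sigma_k=\sum_{i<k}F(S_i)$. By Cauchy–Schwarz,
$$\sup_x\mathbb E_x\sum_{i<T}|F(S_i)|\le\Lambda:=C_B\gamma^{1/4}a^2,\qquad\sup_{x,\ k\le T}|\mathbb E_x\Sigma_k|\le\Lambda':=C_B\varepsilon^{1/2}a^2.$$
In particular $\|F\|_\infty\le\Lambda'$. The Markov property gives
$$\mathbb E_x\Sigma_k^2=\mathbb E_x\sum_{i<k}F(S_i)\big(2\,\mathbb E_{S_i}\Sigma_{k-i}-F(S_i)\big)\le3\Lambda\Lambda'.$$
Given $K$, choose $\gamma$ so that $K/a^2\le1/(4\Lambda)$. This choice does not depend on $\varepsilon$ or $n$. The bound $e^y\le1+ye^y$, Cauchy–Schwarz and Khasminskii's lemma give
$$\mathbb E_xe^{K|\Sigma_k|/a^2}\le1+C_BK\varepsilon^{1/4}.$$

Apply this successively to $\Delta_j=\langle h*l_{<j},l_j\rangle1\{\|l_{<j}\|^2\le Bn\}$, conditioning on the path up to the start of block $j$. There are at most $a/\gamma+1$ blocks, so
$$\mathbb P\Big(\sum_j|\Delta_j|\ge\delta n/4\Big)\le\exp\big(-K\delta a/4+C_BK\varepsilon^{1/4}(a/\gamma+1)\big).$$
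Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$. ∎

**Lemma 8.** Fix $\varepsilon>0$ and $y,w\ge0$. Uniformly over sets $A$ with $|A|\le3\log^4n$,
$$\log\mathbb P(\|q\|_A\ge ya,\ Z\ge w)\le-a\big(\theta y+\kappa w^{4/3}-o(1)\big).$$

*Proof.* Fix $0<t<\theta$, $\lambda>0$ and $C_0$. Let $f$ and $V\ge0$ be finitely supported, with
$$\|f\|\le t,\qquad\|V\|\le\lambda a^{-1/2},\qquad\|V\|_\infty\le C_0a^{-2}.\tag{7.2}$$
Steps 1–3 show that, uniformly in such $f$ and $V$,
$$\log\mathbb Ee^{\langle f,q\rangle+\langle V,l\rangle}\le a(\Psi(\lambda)+o(1)).\tag{7.3}$$

*Step 1: a Hardy inequality.* Write $U=U(t)<1/g$, and put
$$\omega=\frac{U_f}{1+U_f},\qquad c_0=\frac{U+gU}{U+1}<1.$$
Let $\psi\in\ell^2(\mathbb Z^3)$ and $\chi=\omega\psi$. By Lemma 1, Cauchy–Schwarz and (2.1),
$$\langle\chi,G_0*\chi\rangle\le\|\chi\|^2+g\|\chi\|_1^2\le\sum_{z:\,U_f(z)>0}\chi^2\Big(1+\frac{gU}{U_f}\Big)=\sum_z\omega\psi^2\,\frac{U_f+gU}{U_f+1}\le c_0\langle\omega,\psi^2\rangle.$$
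Cauchy–Schwarz in Fourier space gives $\langle\omega,\psi^2\rangle^2=\langle\chi,\psi\rangle^2\le\langle\chi,G_0*\chi\rangle\,\mathcal E(\psi)$. Therefore
$$\langle\omega,\psi^2\rangle\le c_0\,\mathcal E(\psi).\tag{7.4}$$

*Step 2: separation of scales.* Let $\|\psi\|=1$. Write $\psi=\psi_0+\psi_1$, where $\psi_0$ carries the frequencies $|\zeta|\le a^{-1/2}$ and $\psi_1$ the others. Then $\mathcal E(\psi)=\mathcal E(\psi_0)+\mathcal E(\psi_1)$, and
$$\|\psi_0\|_\infty^2\le Ca^{-1/2}\mathcal E(\psi_0),\qquad\|\psi_1\|^2\le Ca\,\mathcal E(\psi_1).$$
For fixed $\gamma>0$, use $(x+x')^2\le(1+\gamma)x^2+(1+1/\gamma)x'^2$ together with (7.2), (7.4) and $\|\omega\|_1\le U$. This gives
$$\langle\omega,\psi^2\rangle\le(1+\gamma)c_0\,\mathcal E(\psi_1)+o(1)\,\mathcal E(\psi_0),$$
$$\langle V,\psi^2\rangle\le(1+\gamma)\lambda a^{-1/2}\|\psi_0\|_4^2+o(1)\,\mathcal E(\psi_1).$$

Extend $\psi_0$ to $\mathbb R^3$ by its Fourier integral. Both $\psi_0$ and $\psi_0^2$ have spectrum inside $(-\pi,\pi)^3$. By Plancherel, the extension has the same $2$-norm and $4$-norm as $\psi_0$. Also
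$$\mathcal E(\psi_0)=(1+o(1))D\|\nabla\psi_0\|_2^2\ge(\kappa-o(1))\|\psi_0\|_4^{8/3}.$$
Fix $\delta>0$ and put $r=(\Psi(\lambda)+\delta)a^{-2}$. For small $\gamma$ and large $n$ we conclude that
$$(1+r)\langle\omega,\psi^2\rangle+\langle V,\psi^2\rangle-\mathcal E(\psi)\le(1+\gamma)\lambda a^{-1/2}\|\psi_0\|_4^2-(\kappa-o(1))\|\psi_0\|_4^{8/3}\le r.\tag{7.5}$$

*Step 3: the transfer operator.* Let $\Theta=M(f)e^V$. Since $1/M(f)=1-\omega$ and $e^{r-V}\ge1+r-V$, we have
$$1-e^r/\Theta\le(1+r)\omega+V-r.$$
So (7.5) gives $\langle\psi,\mathsf P\psi\rangle\le e^r\langle\psi,\psi/\Theta\rangle$ for all $\psi$. The operator $\mathsf T=\Theta^{1/2}\mathsf P\Theta^{1/2}$ is symmetric with nonnegative kernel, and hence $\|\mathsf T\|\le e^r$. The expectation in (7.3) equals
$$\mathbb E\prod_{i<n}\Theta(S_i)=\big\langle\Theta^{1/2}\delta_0,\ \mathsf T^{n-1}(\Theta^{1/2}1_{[-n,n]^3})\big\rangle\le Cn^{3/2}e^{rn}.$$
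This proves (7.3).

*Step 4: nets.* The case $w=0$ follows from (2.3), so let $w>0$. We use Maurey's sampling argument. For a fixed path, $\rho*l$ is the mean of $n\rho(\cdot-S_i)$ over a uniform $i\in[0,n)$. The average of $k$ independent samples has mean square error at most $n\varepsilon^{-3}/k$. So with $k=\lceil\varepsilon^{-3}(\delta w)^{-2}\rceil$, there is a function
$$h=\frac nk\sum_{j=1}^k\rho(\cdot-z_j),\qquad z_j\in[-n,n]^3,$$
with $\|h-\rho*l\|\le\delta w\sqrt n$. There are only polynomially many such functions, and each has $\|h\|_\infty\le\varepsilon^{-3}$.

If $Z\ge w$, then $\|h\|\ge(1-\delta)w\sqrt n$. The function $V=\lambda a^{-1/2}\rho*h/\|h\|$ then satisfies (7.2) for a fixed $C_0$, and $\langle V,l\rangle\ge(1-2\delta)\lambda wa$.

If $\|q\|_A\ge ya$, then $\langle f,q\rangle\ge(1-\delta)tya$ for one of at most $(3/\delta)^{|A|}$ fixed vectors $f$ with $\|f\|\le t$. A union bound and (7.3) bound the probability in the lemma by
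$$\exp\big(-a[(1-\delta)ty+(1-2\delta)\lambda w-\Psi(\lambda)-o(1)]\big).$$
Take $\lambda=\frac43\kappa w^{1/3}$, so that $\lambda w-\Psi(\lambda)=\kappa w^{4/3}$. Let $\delta\to0$ and $t\uparrow\theta$. ∎

**Lemma 9.** For $u,\delta>0$ and large $n$,
$$\mathbb P(|J/n-2g-u|\le\delta)\ge e^{-a(\kappa u^{2/3}+\delta)}.$$

*Proof.* Let $w=\sqrt u$ and $\lambda=\frac43\kappa w^{1/3}$. Then $w$ is the unique maximizer in the definition of $\Psi(\lambda)$.

We use the Donsker–Varadhan change of measure. Take $0\le\psi\in C_c^\infty(\mathbb R^3)$ with $\|\psi\|_2=1$, and put $\phi(z)=\psi(z/a)$. The chain with transition probabilities $p_1(z'-z)\phi(z')/\mathsf P\phi(z)$ has the stationary law $\varpi=\phi\,\mathsf P\phi/\langle\phi,\mathsf P\phi\rangle$. Start both this chain and the walk from $\varpi$; the law of $Z$ under the walk does not depend on the starting point.

By Jensen's inequality, the relative entropy of the chain with respect to the walk is
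$$(n-1)\sum_z\varpi\log\frac{\phi}{\mathsf P\phi}\le n\log\frac{\|\phi\|^2}{\langle\phi,\mathsf P\phi\rangle}=a\big(D\|\nabla\psi\|_2^2+o(1)\big).$$
By convexity of the norm, the mean of $Z$ under the chain is at least
$$\sqrt n\,\|\rho*\varpi\|\ge\|\psi\|_4^2-C_\psi\varepsilon-o(1).$$
Such functions $\psi$ suffice in the supremum (7.1). The entropy inequality therefore gives
$$\liminf_{\varepsilon\to0}\liminf_{n\to\infty}a^{-1}\log\mathbb Ee^{\lambda aZ}\ge\Psi(\lambda).$$

Fix $\delta'>0$. By Lemma 8 with $y=0$ and the boundedness of $Z$, the contribution of $\{|Z-w|\ge\delta'\}$ to this expectation has exponential rate at most
$$\sup_{w'\ge 0,\ |w'-w|\ge\delta'}(\lambda w'-\kappa w'^{4/3})<\Psi(\lambda).$$
This bound does not depend on $\varepsilon$. So for small $\varepsilon$ and large $n$,
$$e^{\lambda(w+\delta')a}\,\mathbb P(|Z-w|<\delta')\ge e^{a(\Psi(\lambda)-\delta')}.$$
Take $\delta'$ small, then $\varepsilon$ small, and apply Lemma 7. ∎

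## 8. Proof of Theorem 2

**Part (a).** The speed is $\xi^2/n\ll a$. Take $L=a$. By (2.4) and (3.1) with $m=1$, and by (J1), outside a negligible event there is no heavy site and $|J-2gn|\le\delta n$. Lemma 4 with $t=\xi/(\sigma^2n)$ gives the upper bound. Lemma 5 with $s=\sigma^2-2\delta$ gives the lower bound. In both cases let $\delta\to0$.

**Part (b), upper bound.** The claimed rates are continuous in $x$, so by monotonicity we may assume $\xi=xa^2$. Take $L$ and $m$ as in Section 6. We discard the following events, whose exponential rates at speed $a$ can be made as large as we like:

* there are more than $2m$ heavy sites, by (6.1);
* $J>Bn$, by (J1) with $B$ large;
* $J/n-2g\ge\delta$ when $d\ge4$, by (J2);
* $|J/n-2g-Z^2|>\delta$ when $d=3$, by Lemma 7 with $\varepsilon$ small.

Take a union bound over the $e^{o(a)}$ possible sets $A$ of heavy sites. For each $A$, partition into the finitely many cells
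$$\min(\|q\|_A^2/a^2,\,x)\in[y,y+\delta),\qquad(J/n-2g)^+\in[u,u+\delta),\qquad y,u\in\{0,\delta,2\delta,\dots\}.$$
If $d=3$, Lemma 8 bounds the probability of a cell by $\exp(-a[\theta\sqrt y+\kappa((u-\delta)^+)^{2/3}-o(1)])$. If $d\ge4$, only $u=0$ occurs, and (2.3) gives the same bound.

A cell is determined by the path and the charges on $A$. Suppose $y+\delta<x$. By (4.2), on that cell $W\ge\xi$ requires $\sum_{z\notin A}\hat Y(z)\ge(x-y-\delta)a^2$. Given the path, this sum is independent of the charges on $A$. By Lemma 4 with the optimal $t\asymp1/a$, its conditional probability is at most
$$\exp\Big(-a\Big[\frac{(x-y-\delta)^2}{2(\sigma^2+2u+2\delta)}-o(1)\Big]\Big).$$
Letting $\delta\to0$, we find that the rate is at least the minimum of
$$\Phi(y,u)=\theta\sqrt y+\kappa u^{2/3}+\frac{(x-y)^2}{2(\sigma^2+2u)},\qquad0\le y\le x,\quad u\ge0,$$
with the restriction $u=0$ if $d\ge4$.

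It remains to see that the minimum is attained with $u=0$ or $y=0$. If $y=x$, the best choice is $u=0$. Any point with $y<x$ lies on a line through $(x,-\sigma^2/2)$. This line meets the domain in a segment with endpoints on $\{u=0\}$ and $\{y=0\}$. On the segment the last term of $\Phi$ is affine, so $\Phi$ is concave and is minimized at an endpoint. Hence $\min\Phi=\min\{I_{\rm pile}(x),I_{\rm fold}(x)\}$ when $d=3$.

**Part (b), lower bound.** For $0<y<x$, apply Lemma 6 at level $ya^2$. Then apply Lemma 5 at level $(x-y)a^2$, with $A=\mathbb Z^d\setminus\{0\}$, threshold $\log^2n$ and $s=\sigma^2-2\delta$. Letting $\delta\to0$ and optimizing over $y$ shows that the rate is at most $I_{\rm pile}(x)$.

For $d=3$ and $u>0$, use the event of Lemma 9. By (3.1), outside a negligible event, $\max l\le a\log n$ and at most $m$ sites have $l(z)>L$. These sites contribute $o(n)$ to $\sum_zv(l(z))$. So Lemma 5 applies with $s=\sigma^2+2u-3\delta$. Letting $\delta\to0$ and optimizing over $u$ shows that the rate is at most $I_{\rm fold}(x)$. ∎

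**The folding regime occurs.** Substitute $y=sx$ in $I_{\rm pile}$ and $u=s\sigma^2/2$ in $I_{\rm fold}$. The function $\sqrt s\,(2-s)$ is largest at $s=2/3$, and $s^{1/3}/(1+s)$ is largest at $s=1/2$. It follows that $I_{\rm pile}(x)$ and $I_{\rm fold}(x)$ are smaller than $x^2/(2\sigma^2)$ exactly when $x$ exceeds, respectively,
$$x_{\rm pile}=\tfrac32(\theta\sigma^2)^{2/3}\qquad\text{and}\qquad x_{\rm fold}=\big(6\kappa\sigma^2(\sigma^2/4)^{2/3}\big)^{1/2}.$$

Take $d=3$, $p=0$ and $\pm1$ charges. Watson's value $g=0.51638\ldots$ gives $\sigma^2=2.0655\ldots$ and $\theta=1.7400\ldots$, so $x_{\rm pile}>3.51$. The trial function $\pi^{-1/2}e^{-|z|}$ has $\|\psi\|_2=\|\nabla\psi\|_2=1$ and $\|\psi\|_4^4=1/(8\pi)$. Hence $\kappa\le(8\pi)^{2/3}/6<1.4301$, and $x_{\rm fold}<3.38$.

In this model the rate is therefore Gaussian for small $x$, and folding is strictly best on $[3.38,3.51]$. Piling is strictly best for large $x$, since $I_{\rm fold}(x)\asymp x^{4/5}$.

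## 9. Proof of Theorem 3

**A common upper bound.** Let the speed $b$ be the claimed right-hand side in part (a). In part (b) let $b=n$ and $\xi=s^2n^2$. In all cases $ca\le b\le C\sqrt\xi$ and $\xi\gg n\log n$. Choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/\log n$ and $\varepsilon_n\gg (n\log n)/\xi$, and put
$$L=\varepsilon_n\xi/b,\qquad m=\lceil n/L+\xi/L^2\rceil\ll b/\log n.$$

At most $n/L$ sites have $l(z)>L$. If at least $\xi/L^2$ sites have $|q(z)|>L$, then $R_m\ge\sqrt\xi$. Otherwise there are at most $m$ heavy sites.

Apply Lemma 4 with $t=Kb/\xi$, for $K$ arbitrarily large. Since $\sum_{l(z)\le L}l(z)^2\le nL$ and $t^2nL=o(b)$, the event $\{\sum_z\hat Y(z)\ge\delta\xi\}$ is negligible. So outside a negligible event, $W\ge\xi$ implies $R_m\ge(1-\delta)\sqrt\xi$.

Now take any $t$ and $\lambda$, possibly depending on $n$, with $U(t)$ bounded and $\limsup U(t)g_\lambda^*<1$. By (2.3),
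$$\mathbb P(W\ge\xi)\le\exp\big(\lambda n-(1-\delta)^2t\sqrt\xi+o(b)\big)+\text{a negligible term}.\tag{9.1}$$

**Part (a), upper bound.** Put $\bar p=1-p$. As $t,\lambda\to0$ we have $U(t)\sim t^2/2$. By Fourier inversion, $g_\lambda\sim(2\bar p\lambda)^{-1/2}$ if $d=1$, and $g_\lambda\sim\log(1/\lambda)/(\pi\bar p)$ if $d=2$. By Lemma 1, $g^*_\lambda\sim g_\lambda$.

Put $\ell=\log(n/\sqrt\xi)/(\pi\bar p)$. In (9.1) take
$$t=(2\bar p\sqrt\xi/n)^{1/3},\qquad\lambda=(1+\delta)t^4/(8\bar p)\qquad(d=1),$$
$$t=(1-\delta)\sqrt{2/\ell},\qquad\lambda=\sqrt\xi/(n\ell)\qquad(d=2).$$
Letting $\delta\to0$ gives the upper bounds.

**Part (a), lower bound.** Let $k=\lceil(n\xi/(2\bar p))^{1/3}\rceil$ if $d=1$, and $k=\lceil\sqrt{\xi\ell/2}\,\rceil$ if $d=2$. In both cases $\sqrt\xi\ll k\ll n$.

For $d=1$, we use the classical convergence in law of $l(0)\sqrt{\bar p/n}$ to $|\mathcal N|$. Let $j=\lceil\bar pk^2/(nK^2)\rceil$. Require each of $j$ consecutive groups of $\lceil k/j\rceil$ excursions to last less than $n/j$. Each group does so with probability tending to $\mathbb P(|\mathcal N|\ge K)$. Letting $K\to\infty$ gives
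$$\log\mathbb P(l(0)\ge k)\ge-(1+o(1))\,\bar pk^2/(2n).$$

For $d=2$, the last-exit decomposition gives $\mathbb P(\tau>T)\le1/\sum_{i\le T}p_i(0)\sim\pi\bar p/\log T$. Hence
$$\log\mathbb P(l(0)\ge k)\ge k\log\mathbb P(\tau\le n/k)\ge-(1+o(1))\,k/\ell.$$

Condition on a path with $l(0)\ge k$. By Cramér's moderate deviation theorem, the first $k$ charges at the origin sum to at least $(1+\delta)\sqrt\xi$ with probability $\exp(-((1+\delta)^2+o(1))\xi/(2k))$. By the central limit theorem, the other charges at the origin have a nonnegative sum with probability bounded below.

Finally, $W\ge q(0)^2-n-\sum_{i<n}\eta_i^2$. By (3.2) with $\gamma=1/2$, the event $\{n+\sum_{i<n}\eta_i^2\ge\delta\xi\}$ has probability at most $3ne^{-c\sqrt{\delta\xi}}$. This is negligible because $b\ll\sqrt\xi$. As $\delta\to0$, the total cost is $\bar pk^2/(2n)+\xi/(2k)$ for $d=1$, and $k/\ell+\xi/(2k)$ for $d=2$. In both cases it is asymptotic to $b$.

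**Part (b).** Here $g_\lambda^*=g_\lambda$ by Lemma 1. The upper bound follows from (9.1) by letting $\lambda\downarrow\mathcal F(t)$ and $\delta\to0$, and optimizing over $t$.

For the lower bound, let $\varphi(\lambda)=\mathbb E[e^{-\lambda\tau};\tau<\infty]$. Since $g_\lambda=\varphi(\lambda)/(1-\varphi(\lambda))$, the condition $U(t)g_\lambda<1$ is equivalent to $M(t)\varphi(\lambda)<1$.

Let $\mathcal F_K(t)$ be the real solution $\lambda$ of $M_K(t)\varphi_K(\lambda)=1$. By monotone convergence, $\mathcal F_K^+\uparrow\mathcal F$ pointwise as $K\to\infty$. The function $\mathcal F_K$ is smooth, with $\mathcal F_K(0)<0$ and $\mathcal F_K'=\mu/\nu$ in the notation of Section 5. As $t\to\infty$, the mean $\mu$ tends to the essential supremum of the truncated charge, and $\nu\to1$ because $p>0$.

Fix $s<s''<s'<\operatorname{ess\,sup}\eta$. For large $K$, the function $ts'-\mathcal F_K^+(t)$ tends to $-\infty$ as $t\to\infty$, so it has a maximizer $t>0$. Put $\lambda=\mathcal F_K(t)$. Then either $\lambda>0$ and $\mu/\nu=s'$, or $\lambda=0$ and $\mu/\nu\ge s'$.

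Take $k=\lfloor s''n/\mu\rfloor$. In both cases, for large $n$, on $\mathcal P_k$ we have $N<n$ and $Y(0)\sim(s''n)^2$. Moreover $k(t\mu-\lambda\nu)\le n(ts'-\lambda)$. The other sites have conditional variance $O(n^2)=o(\xi^2)$, and $\mathbb P(\tau>n)\ge c/\sqrt n$. So (5.1) gives
$$\liminf_{n\to\infty}n^{-1}\log\mathbb P(W\ge s^2n^2)\ge-\max_{t\ge0}\{ts'-\mathcal F_K^+(t)\}.$$

The functions being maximized are continuous, decrease in $K$, and have compact superlevel sets. Their maxima therefore converge to $\sup_{t\ge0}\{ts'-\mathcal F(t)\}$. This is a finite convex function of $s'\in(0,\operatorname{ess\,sup}\eta)$, hence continuous. Let $s'\downarrow s$. ∎
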